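\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Elastic backbone transition obeys anisotropic hyperscaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The union of the shortest paths across a percolation sample, its elastic backbone, becomes dense at a probability $p_{eb}$. Simulations place this point at the directed percolation threshold and indicate that hyperscaling fails there. We treat the transition rigorously on the tilted square and triangular lattices. For site and bond percolation we prove that $p_{eb}$ is exactly the directed threshold. Below it, and in particular at the classical threshold, the mean mass of the elastic backbone is within a constant factor of that of a single shortest path. For bond percolation we determine the order parameter, the susceptibility and Binder's cumulant up to constants, at and above $p_{eb}$ and for all large sizes. If exponents exist, they satisfy $2\beta_{eb}+\gamma_{eb}=\nu_\parallel+\nu_\perp$, and published series estimates then give $\gamma_{eb}=1.72476(4)$ and a critical susceptibility growing as $L^{0.99476(3)}$. The mass is Gaussian even at $p_{eb}$, where Binder's cumulant tends to $2/3$.
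\end{abstract}

\maketitle

Shortest paths remain among the least understood objects of classical percolation~\cite{grimmett}. At the threshold $p_c$ in two dimensions, their fractal dimension $d_{sp}=1.13077(2)$ is known only from simulations~\cite{zhou}. A sample usually has many shortest paths between opposite sides. Their union, the elastic backbone, takes the load when a network of threads is first pulled tight, and its dimension at $p_c$ was observed to agree with $d_{sp}$~\cite{hhs}. Sampaio Filho \emph{et al.}~\cite{sampaio} discovered that it becomes dense at a second threshold $p_{eb}>p_c$. They measured there a dimension $d_f=1.750(3)$ and exponents $\beta_{eb}\approx1/2$, $\gamma_{eb}\approx2$ and $\nu_{eb}\approx2$, in conflict with the hyperscaling relation $2\beta_{eb}+\gamma_{eb}=2\nu_{eb}$. Deng and Ziff~\cite{deng} then argued, with strong numerical support, that $p_{eb}$ is the threshold $p_d$ of directed percolation and that $d_f=2-2\delta\approx1.681$, where $\delta$ is the directed survival exponent. Their preprint also reports a finite-size susceptibility exponent $0.995(10)$, without a theoretical value. Later simulations of the Ising analog still list the violation of hyperscaling as a feature of the percolation problem~\cite{najafi}.

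Here we prove the two predictions of Ref.~\cite{deng}, the second one for bonds, and go beyond them in two directions. We determine the mass of the elastic backbone below $p_{eb}$, where its paths are not directed. We also determine its fluctuations at and above $p_{eb}$, which shows why the usual hyperscaling relation fails and what replaces it. The first part adapts the local modification method of first-passage percolation~\cite{bk}. With it, Nakajima~\cite{nakajima} bounded the union of the optimal paths between two points, under a moment condition that excludes closed bonds; see also Ref.~\cite{nguyen} for their intersection above $p_c$. The second part rests on the crossing estimates of Duminil-Copin, Tassion and Teixeira~\cite{dtt}, which Sakai~\cite{sakai} used to prove hyperscaling for the mean size of one directed cluster. The passage from crossings to moments follows the strategy developed for isotropic percolation~\cite{kesten87,bcks}, and the anisotropic form of hyperscaling is familiar from scaling theory~\cite{binderwang}.

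We work on a cylinder whose sites are the integer pairs $(x,t)$ with $x+t$ even, $0\le t\le L$ and $x$ taken modulo $2L$. There are $N=L(L+1)$ of them. On the tilted square lattice $(x,t)$ is joined to $(x\pm1,t+1)$, and on the triangular lattice also to $(x+2,t)$. Sites or bonds are open independently with probability $p$. A crossing is an open path from row $0$ to row $L$. Let $\ell$ be the number of sites of a shortest crossing and $M$ the number of sites lying on at least one shortest crossing, both zero if there is none. With $m=M/N$, the order parameter, the susceptibility and Binder's cumulant are $m_L=\langle m\rangle$,
\begin{equation}
\chi_L=N\left(\langle m^2\rangle-\langle m\rangle^2\right),\qquad
U_L=1-\frac{\langle m^4\rangle}{3\langle m^2\rangle^2}.
\end{equation}
A path is directed if $t$ increases at every step. A forward (backward) arm of a site is an open directed path that starts (ends) there. We write $\theta_n(p)$ for the probability that a site of the infinite lattice has a forward arm of $n$ steps, given that it is open in the site model. Then $p_d$ is the threshold for $\theta_\infty>0$. The letters $c$ and $C$ denote positive constants that may change from line to line, $f\asymp g$ means $cg\le f\le Cg$, and $\|X\|_k=\langle|X|^k\rangle^{1/k}$. We use the FKG and BK inequalities~\cite{grimmett} throughout.

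Our first result holds for site and bond percolation on both lattices. Set $\kappa=p$ for sites and $\kappa=1$ for bonds. As $L\to\infty$,
\begin{equation}
m\to\kappa\,\theta_\infty(p)^2\quad\text{in probability, for }p>p_d,
\label{dense}
\end{equation}
whereas, with constants depending on $p$,
\begin{equation}
\langle\ell\rangle\le\langle M\rangle\le C\langle\ell\rangle+Ce^{-cL}\quad\text{for }0<p<p_d.
\label{dilute}
\end{equation}
At $p_c$ the crossing probability is bounded away from zero~\cite{kesten82}, so Eq.~(\ref{dilute}) gives $\langle M\rangle\asymp\langle\ell\rangle$. This proves the equality of dimensions observed in Ref.~\cite{hhs}. For $p>p_c$ a square of side $L$ contains $cL$ disjoint crossings except with probability $Ce^{-cL}$ (Ref.~\cite{kesten82}, Chap.~11), and one of them has at most $CL$ sites. Hence $\langle M\rangle\asymp L$ for $p_c<p<p_d$. For $p\le p_c$ there is no infinite cluster and $m_L\to0$. It follows that $p_{eb}=p_d$ on both lattices, with the series values $0.70548522(4)$ for sites and $0.644700185(5)$ for bonds~\cite{jensen}. The estimate $0.8030(5)$ of Ref.~\cite{sampaio} for bonds on the tilted square lattice is excluded by the rigorous bound $p_d\le2/3$~\cite{liggett}.

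To prove Eq.~(\ref{dense}), note that a crossing has at least $L$ steps, with equality exactly when it is directed. Let $B$ be the set of sites on directed crossings and $Z=|B|$. Whenever $B$ is not empty, it is the elastic backbone. The forward and backward arms of a site are independent and too short to feel the periodic boundary. For a site $v$ in row $t$ this gives the factorization behind the argument of Ref.~\cite{deng},
\begin{equation}
P(v\in B)=\kappa\,\theta_t\,\theta_{L-t},
\label{factor}
\end{equation}
where the two end rows must be excepted in the site model. Thus $\langle Z\rangle/N\to\kappa\theta_\infty^2$. Apart from $2R$ boundary rows, $B$ is contained in the set of sites with two arms of $R$ steps. Membership in that set has finite range of dependence, so its density converges in probability to $\kappa\theta_R^2$. Letting $R\to\infty$, the positive part of $Z/N-\kappa\theta_\infty^2$ tends to zero in mean. So does the negative part, because the means converge. For $p>p_d$ the limit is positive, so $B$ is nonempty with probability tending to one, and Eq.~(\ref{dense}) follows.

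For Eq.~(\ref{dilute}), call a path taut if no path of the full lattice joins its ends in fewer steps. A taut path uses only two step directions, perpendicular on the square lattice and adjacent on the triangular one. For each of the at most six such pairs, the allowed paths are those of a directed square lattice. Fix a large $R$, and call a site bad if an open taut path of $R$ steps starts there and good otherwise. A site is bad with probability at most $6\theta_R$, which decays exponentially in $R$ for $p<p_d$~\cite{ab}.

Let $G$ be the number of good sites of the elastic backbone, and let $v$ be one of them. For $L\ge2R$, a shortest crossing through $v$ contains a segment of $R$ steps with one end at $v$, and this segment is not taut. Now open the whole ball of radius $R$ around $v$. The segment can then be replaced by a shorter one, so $\ell$ decreases strictly and every new shortest crossing must visit the ball. Select in each configuration one shortest crossing $\Gamma$ by a fixed rule. If a ball has at most $b$ sites and $b$ bonds, the probability that the modified configuration belongs to an event is at most $p^{-b}$ times the probability of that event. Therefore
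\begin{equation}
\langle G\rangle\le p^{-b}\sum_vP(\Gamma\text{ visits the ball of }v)\le b\,p^{-b}\langle\ell\rangle .
\label{good}
\end{equation}

To pass from $G$ to $M$, divide the cylinder into blocks with sides between $R$ and $2R$. A block is bad if it contains a bad site, which has probability $\rho\le24R^2\theta_R$. There is a constant $D$, independent of $R$, such that any $j$ blocks include $j/D$ independent ones, and such that at most $D^j$ connected sets of $j$ blocks contain a given block. For large $R$, the probability that some connected set of $j\ge L/2R$ blocks is at least half bad is thus at most
\begin{equation}
N\sum_{j\ge L/2R}(2D)^j\rho^{\,j/2D}\le Ce^{-cL}.
\end{equation}
Every connected component of the blocks visited by the elastic backbone contains an entire crossing, and hence at least $L/2R$ blocks. Outside the above event, at least half of the visited blocks are therefore good, and $M\le8R^2G$. With Eq.~(\ref{good}) and $\ell\le M\le N$, this proves Eq.~(\ref{dilute}).

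We turn to the critical behavior. From now on we consider bond percolation with $p_d\le p\le p_1$ for a fixed $p_1<1$, and constants depend on neither $p$ nor $L$. Let $V_p(y,n)$ be the probability that a rectangle of width $y$ and height $n$ is crossed from bottom to top by an open directed path. Let $H_p(y,n)$ be the same for a crossing from left to right or, by symmetry, from right to left. As in Refs.~\cite{dtt,sakai}, we suppress the rounding of rectangles to the lattice. We need the following results of Ref.~\cite{dtt} (Theorems 1.1--1.3 with their proofs, and Theorem 2.1). There are widths $w_n$ and an $\varepsilon\in(0,1/2]$ such that, for $n\ge n_0$,
\begin{gather}
\begin{aligned}
c&\le V_{p_d}(w_n,3n)\le V_{p_d}(3w_n,n)\le1-c,\\
c&\le H_{p_d}(3w_n,n)\le H_{p_d}(w_n,3n)\le1-c,
\end{aligned}\label{box}\\
w_n\le Cn^{1-\varepsilon},\qquad\theta_n(p_d)\le n^{-\varepsilon}.
\label{poly}
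\end{gather}
Moreover, there are $a\in(0,1)$ and an increasing homeomorphism $g$ of $[0,1]$ such that, for all $p$, $y$ and $n$,
\begin{multline}
\min\{V_p(y,3n),H_p(3y,n)\}\\
\ge g\big(\min\{V_p(y,0.8an),H_p(0.8y,an)\}\big).
\label{rsw}
\end{multline}
The lower bounds in Eq.~(\ref{box}) extend to all $p\ge p_d$ by monotonicity.

We define the correlation length by a finite-size criterion, as is customary~\cite{kesten87}. Let $A$ and $n_1$ be large constants, fixed below, and let $\xi(p)$ be the smallest $n\ge n_1$ for which
\begin{equation}
\min\{V_p(y,3n),H_p(3y,n)\}\ge1-10^{-4}
\label{xi}
\end{equation}
holds with some $y\in[w_n/A,Aw_n]$. We will see that $\xi$ is finite for $p>p_d$, diverges as $p\downarrow p_d$ and is infinite at $p_d$. Our second result is that, with $\lambda=\min\{L,\xi(p)\}$ and for all large $L$,
\begin{align}
m_L&\asymp\theta_\lambda(p)^2,\label{mean}\\
\chi_L&\asymp\lambda\,w_\lambda\,m_L^2,\label{chi}\\
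2/3-U_L&\asymp\lambda\,w_\lambda/L^2.\label{binder}
\end{align}
In addition, the distribution of $(M-\langle M\rangle)/\sqrt{\mathrm{Var}\,M}$ converges to the standard Gaussian as $L\to\infty$, uniformly in $p$.

These statements do not presuppose critical exponents. At $p_d$ they give $cL^{1+\varepsilon}\le\langle M\rangle\le CL^{2-2\varepsilon}$, by Eq.~(\ref{poly}) and the bound $\theta_L^2\ge c/w_L$ shown below. They also give $\chi_L/(L^2m_L^2)\le CL^{-\varepsilon}$. Isotropic hyperscaling would require this ratio not to decay as a power of $L$, so its violation is now proved. Suppose next that exponents exist: $\theta_n(p_d)\sim n^{-\delta}$, $w_n\sim n^{\zeta}$, $\theta_\infty\sim(p-p_d)^\beta$ and $\xi\sim(p-p_d)^{-\nu_\parallel}$. The transverse length $w_\xi$ then has the exponent $\nu_\perp=\zeta\nu_\parallel$. Taking first $p=p_d$ and then $L\ge\xi$, we obtain
\begin{gather}
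d_f=2-2\delta,\qquad\chi_L(p_d)\sim L^{1+\zeta-4\delta},\label{fss}\\
\beta_{eb}=2\beta,\qquad2\beta_{eb}+\gamma_{eb}=\nu_\parallel+\nu_\perp.\label{hyper}
\end{gather}
The series estimates are $\beta=0.276486(8)$, $\delta=0.159464(6)$, $\nu_\parallel=1.733847(6)$ and $\nu_\perp=1.096854(4)$~\cite{jensen}. With the usual identification of the different correlation lengths, they yield $\beta_{eb}=0.55297(2)$, $\gamma_{eb}=1.72476(4)$ and $1+\zeta-4\delta=0.99476(3)$. The last number explains the measured values $1.00(2)$~\cite{sampaio} and $0.995(10)$~\cite{deng}.

The proof starts with the regularity of the widths. We cut rectangles into independent pieces and apply Eq.~(\ref{box}) at $p_d$. If $w_n\le3w_h$, then $c\le V(w_n,3n)\le V(3w_h,h)^{\lfloor3n/h\rfloor}$, so $n/h$ is bounded. If $h\le3n$, then $c\le H(3w_h,h)\le H(w_n,3n)^{\lfloor3w_h/w_n\rfloor}$, so $w_h/w_n$ is bounded. The nondecreasing sequence $W_n=3\max_{n_0\le h\le n}w_h$ therefore satisfies, for some $K\ge3$,
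\begin{equation}
W_n\asymp w_n,\qquad W_{Kn}\ge3W_n,\qquad W_{3n}\le CW_n.
\label{reg}
\end{equation}
We let $Q_n(v)$ be the box $v+[-W_n,W_n]\times[-n,n]$.

All gluing of paths uses the fact that two directed paths cannot exchange sides without sharing a site. Suppose that a rectangle is crossed horizontally in both directions, and let $\gamma$ and $\gamma'$ be two vertical crossings of it. Then there is an open directed path from the lower end of $\gamma$ to the upper end of $\gamma'$. Indeed, either they meet, or one lies strictly to the left of the other and one of the horizontal crossings meets first $\gamma$ and later $\gamma'$. We call this switching. Divide now a $3y\times3n$ rectangle into three columns and three bands. We say that it is framed if each column is crossed vertically and the top and bottom bands are crossed horizontally in both directions. The crossings of the two outer columns are its walls. A directed path that starts between the walls can be kept inside the rectangle up to the top, by following a wall as soon as it meets one.

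Let $\pi(h,n)$ be the probability that some open directed path starts in $Q_h(v)$ and leaves $Q_n(v)$. By time reversal, it also applies to backward paths. We claim that, for $n_0\le h\le n$,
\begin{equation}
\theta_{3h}\ge c\,\theta_h,\quad
\pi(h,n)\le C\frac{\theta_n}{\theta_h},\quad
\frac{\theta_h^2}{\theta_n^2}\le C\frac nh.
\label{arms}
\end{equation}
A $3w_h\times3h$ rectangle is framed with probability at least $c$, by FKG. Suppose that it is, and that the midpoint $z$ of its base has a forward arm of $h$ steps. Switching in the bottom band connects $z$ to both walls, which proves the first inequality. Suppose also that an open directed path leads from the central ninth of the rectangle to a height $n\ge3h$ above the base. This path either meets a wall or traverses the top band, where we can switch from a wall to it. In both cases $z$ has an arm of $n$ steps. By FKG, such a path exists with probability at most $C\theta_n/\theta_h$.

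The box $Q_h(v)$ is covered by a bounded number of central ninths whose frames have bases no higher than $v$. The same bound therefore holds for reaching, from $Q_h(v)$, the row $n$ steps above $v$. For $n\ge Kh$, a strip of width $w_n$ fits inside $Q_n(v)$ on each side of $Q_h(v)$. Both strips are crossed vertically with probability at least $c$, and in that case every path from $Q_h(v)$ that leaves $Q_n(v)$ can be continued to that row. Another use of FKG gives the second inequality, which for $n<Kh$ follows from the first.

For the third inequality we may assume that $n/h$ is large. Choose $n'\asymp n$ with $W_{n'}\le w_n$. A left-to-right crossing of a $3w_n\times n$ rectangle meets the vertical midline in one of $Cn/h$ boxes $Q_h(v)$. It then contains disjoint backward and forward paths from that box to the outside of $Q_{n'}(v)$. By BK, $c\le C(n/h)\pi(h,n')^2$, which completes the proof of Eq.~(\ref{arms}). Similarly, a vertical crossing of a $w_L\times2L$ rectangle passes through a site of its middle row, whence $c\le w_L\theta_L^2$.

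We next describe the scales above $\xi$, when it is finite. Take $y$ from Eq.~(\ref{xi}) and set
\begin{equation}
u_j=1-\min\{V_p(y_j,3h_j),H_p(3y_j,h_j)\},
\end{equation}
where $y_j=3^jy$ and $h_j=10^j\xi$. Fifteen vertical crossings of size $y_j\times3h_j$, joined by switching in fourteen overlaps of height $h_j$, produce a vertical crossing of size $y_j\times30h_j$. This requires $43$ crossings in all. Four horizontal crossings of size $3y_j\times h_j$, each displaced from the previous one by $(2y_j,h_j)$ and joined to it by a vertical crossing, produce a horizontal crossing of size $9y_j\times4h_j$. At scale $j+1$ there is room for two independent attempts at each construction. Hence $u_{j+1}\le(43u_j)^2$, and $u_0\le10^{-4}$ gives
\begin{equation}
u_j\le43^{-2}\exp(-2^j).
\label{fast}
\end{equation}

Consider concentric rectangles of sizes $3y_j\times3h_j$. The $j$th fails to be framed with probability at most $7u_j$. The middle column of rectangle $j+1$ has the same horizontal range as rectangle $j$, so its vertical crossing traverses the top band of the latter. Repeated switching now shows the following. If rectangles $j,\dots,j'$ are framed, a site in the central ninth of rectangle $j$ with an arm that leaves this rectangle also has an arm to the top of rectangle $j'$. All rectangles are framed with probability at least $1/2$, so FKG and Eq.~(\ref{arms}) give $\theta_\infty\ge\theta_{2\xi}/2\ge c\,\theta_\xi$. In particular $\xi(p_d)=\infty$, and $\xi(p)\to\infty$ as $p\downarrow p_d$ because crossing probabilities are continuous in $p$.

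We have obtained $\theta_L\asymp\theta_\lambda$ in all cases. Equation~(\ref{factor}) and the last inequality of Eq.~(\ref{arms}) then give
\begin{equation}
\langle Z\rangle=L\sum_{t=0}^L\theta_t\theta_{L-t}\asymp L^2\theta_L^2\asymp L^2\theta_\lambda^2.
\end{equation}
The cylinder contains at least $L/w_L$ disjoint strips, each crossed vertically with probability at least $c$. Thus $M=Z$ except with probability $\exp(-cL^\varepsilon)$. Since $M\le N$ and $\theta_L^2\ge c/L$, the difference is negligible in all our statements, and we replace $M$ by $Z$. This proves Eq.~(\ref{mean}).

For the fluctuations we need higher moments. Let $Y_n(v)$ count the sites $u\in Q_n(v)$ with a forward and a backward arm that both leave $Q_n(u)$. It depends only on the bonds touching $Q_n(v)$ dilated by a factor of two. We claim that, for every integer $k\ge1$,
\begin{equation}
\|Y_n\|_k\le C_ks_n,\qquad s_n=nW_n\theta_n^2.
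\label{moments}
\end{equation}
The case $k=1$ follows from the bound on $\pi(n_0,n)$, and we proceed by induction on $k$. Take $h=n/\Lambda$ with $\Lambda$ large, and cover $Q_n$ by a regular grid of $I\le CnW_n/(hW_h)$ boxes $Q_h(v_i)$. Let $E_i$ be the event that disjoint forward and backward open paths lead from $Q_{Kh}(v_i)$ to the outside of $Q_{n/K}(v_i)$ without touching the dilated box $i$. It is independent of $Y_h(v_i)$, and $P(E_i)\le C\theta_n^2/\theta_h^2$ by BK and Eq.~(\ref{arms}). A site of box $i$ counted by $Y_n$ is also counted by $Y_h(v_i)$, and the outer parts of its arms realize $E_i$. Hence
\begin{equation}
Y_n\le\sum_iY_h(v_i)\,\mathbf 1_{E_i}.
\end{equation}

Expand the $k$th power of this sum. In at most $C_kI$ terms the $k$ dilated boxes form a single overlapping cluster. By H\"older's inequality, each of these terms has mean at most $C\langle Y_h^k\rangle\theta_n^2/\theta_h^2$. In every other term we drop the indicators, and the product splits into two independent factors of lower order. By H\"older's inequality and the induction hypothesis, its mean is at most $C_ks_h^k$. Altogether,
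\begin{equation}
\frac{\langle Y_n^k\rangle}{s_n^k}\le C_k\Big(\frac{s_h}{s_n}\Big)^{k-1}\frac{\langle Y_h^k\rangle}{s_h^k}+C_{k,\Lambda}\Big(\frac{s_h}{s_n}\Big)^k,
\end{equation}
where $C_k$ does not depend on $\Lambda$. Equation~(\ref{arms}) gives $s_h/s_n\le CW_h/W_n$, which by Eq.~(\ref{reg}) is as small as we like for large $\Lambda$. We can thus make the coefficient of $\langle Y_h^k\rangle/s_h^k$ smaller than $1/2$, and iteration down to bounded scales proves Eq.~(\ref{moments}).

Now tile the cylinder with cells of width between $W_\lambda$ and $2W_\lambda$ and with between $\lambda$ and $2\lambda$ rows. Their number is
\begin{equation}
J\asymp L^2/(\lambda w_\lambda)\ge cL^\varepsilon.
\end{equation}
At $p_d$ this has the order $L^{1-\zeta}$ proposed in Ref.~\cite{deng} for the number of spanning backbone clusters. Let $X_i$ be the number of sites of $B$ in cell $i$, and let ${\cal N}_r$ be the union of the cells within $r$ steps of it, diagonal steps included. Let $X_i^{(r)}$ count the sites of cell $i$ that have a forward arm reaching row $L$ or leaving ${\cal N}_r$, and a backward arm reaching row $0$ or leaving ${\cal N}_r$. This variable depends only on the bonds touching ${\cal N}_r$, and it decreases to $X_i$ as $r$ grows. We show that
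\begin{equation}
\|X_i^{(1)}\|_k\le C_ks_\lambda,\quad
P\big(X_i^{(r)}\ne X_i\big)\le C\exp(-cr^{c}).
\label{cells}
\end{equation}
It is convenient to prolong the cylinder vertically. All boxes used below are much narrower than $L$, so the planar estimates apply to them.

For the first bound, consider a site $u$ counted by $X_i^{(1)}$, at distance $d$ from the nearer end of the cylinder. Let $h$ be the largest power of two below $\min\{d,\lambda\}$. Both arms leave $Q_h(u)$, and the arm pointing to the farther end leaves $Q_{\lambda/3}(u)$. The sites of the cell with a given $h$ are covered by $CW_\lambda/W_h$ boxes $Q_h(v)$. As above, each box contributes at most $Y_h(v)$ times the indicator of an independent event, which now involves one arm and has probability at most $C\theta_\lambda/\theta_h$. The boundedly many rows with $d\le2n_0$ are treated as the scale $h=n_0$, with the number of sites of the box in place of $Y_h$. Summing over the powers of two and using Eqs.~(\ref{moments}) and (\ref{arms}),
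\begin{align}
\|X_i^{(1)}\|_k&\le C_k\sum_{h\le\lambda}\frac{W_\lambda}{W_h}\,s_h\Big(\frac{\theta_\lambda}{\theta_h}\Big)^{1/k}\nonumber\\
&=C_ks_\lambda\sum_{h\le\lambda}\frac h\lambda\Big(\frac{\theta_h}{\theta_\lambda}\Big)^{2-1/k}\nonumber\\
&\le C_ks_\lambda\sum_{h\le\lambda}\Big(\frac h\lambda\Big)^{1/2k}\le C_ks_\lambda .
\end{align}

For the second bound, $X_i^{(r)}\ne X_i$ requires a site of the cell with an arm that leaves ${\cal N}_r$, but with no arm to the corresponding end of the cylinder. We may assume that $r$ is large. If $r\le L/\lambda$, then $\lambda=\xi$, and we center the rectangles of Eq.~(\ref{fast}) on the cell. Let $j$ be the last index for which the rectangle extends at most $r$ cells from it, so that $10^j\asymp r$ and the cell lies in the central ninth. Let $j'$ be the first index with $h_{j'}\ge L$. Rectangle $j'$ sticks out of both ends, and its width is at most $C(L/\xi)^{1/2}w_\xi\le CL^{1-\varepsilon}$. If rectangles $j,\dots,j'$ are framed, no such site exists. The probability is therefore at most $C\exp(-2^j)\le C\exp(-cr^{0.3})$.

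If instead $r\ge L/\lambda$, then ${\cal N}_r$ contains all rows and an arm can leave it only sideways. It must then traverse $\lfloor rW_\lambda/w_L\rfloor$ disjoint strips of width $w_L$, none of which may be crossed from row $0$ to row $L$. This has probability at most $C\exp(-crW_\lambda/w_L)$. By Eq.~(\ref{reg}), $w_L\le C(L/\lambda)^\mu W_\lambda$ for some $\mu\ge1$, so the bound is at most $C\exp(-c\sqrt r)$ once $r\ge(L/\lambda)^{2\mu}$. For the remaining $r$ we use the estimate at $\lfloor L/\lambda\rfloor$ and monotonicity in $r$. This proves Eq.~(\ref{cells}).

The upper bound on the fluctuations follows. Write $X_i=X_i^{(1)}-\sum_{r\ge1}\Delta_i^{(r)}$ with $\Delta_i^{(r)}=X_i^{(r)}-X_i^{(r+1)}$. By the Cauchy--Schwarz inequality and Eq.~(\ref{cells}) with $k=8$, we have $\|\Delta_i^{(r)}\|_4\le Cs_\lambda\exp(-cr^c)$. For fixed $r$, the cells split into $Cr^2$ classes within which these variables are independent, and likewise for $X_i^{(1)}$. The fourth norm of a sum of at most $J$ independent centered variables is at most $C\sqrt J$ times the largest individual fourth norm. Summing over classes and over $r$,
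\begin{equation}
\|Z-\langle Z\rangle\|_4\le C\sqrt J\,s_\lambda .
\label{upper}
\end{equation}

For the matching lower bound we show that, below $\xi$, the backbone can be removed from a region at bounded cost. Let $q=g^{-1}(1-10^{-4})<1$. We fix $A$, and then $n_1$, so large that $V_{p_d}(Aw_n,0.8an)$ and $H_{p_d}(0.8w_n/A,an)$ exceed $q$ for all $n\ge n_1$. This is possible by Eqs.~(\ref{box}) and (\ref{reg}), since the first rectangle can be cut into many independent columns and the second into many independent bands, each crossed with probability at least $c$.

Let $n_1\le n<\xi$ and $h=0.8an$. By Eq.~(\ref{rsw}), for each $y\in[w_n/A,Aw_n]$ at least one of $V_p(y,h)$ and $H_p(0.8y,an)$ is smaller than $q$. At the lower end of the interval it must be the first, and at the upper end it cannot be. Choose the largest $y$ with $V_p(y,h)\le q$. Then $H_p(0.8(y+1),an)<q$, and since $y$ is large,
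\begin{equation}
V_p(y,h)\le q,\quad H_p(0.85y,h)\le q,\quad y\asymp w_n .
\end{equation}

Inside each of the bands $[-4y,4y]\times[0,h]$ and $[-4y,4y]\times[h,2h]$, consider the rectangles of height $h$ whose left side lies at a multiple of $y/20$. Let $F$ be the event that none of width $y$ is crossed vertically and none of width $0.85y$ is crossed horizontally in either direction. This is an intersection of boundedly many decreasing events, so $P(F)\ge c$. On $F$, an open directed path starting in $S=[-y,y]\times[0,h]$ has horizontal extent less than $0.9y$ in each band. Its part in the upper band thus lies in one rectangle of width $y$, and it cannot reach row $2h$. If $\xi$ were infinite for some $p>p_d$, arbitrarily long intervals would contain no site with an infinite arm with probability at least $c$, contrary to ergodicity. So $\xi$ is finite for $p>p_d$.

Take $n=\lambda/2$. On $F$ the number $X_S$ of sites of $B$ in $S$ vanishes, while $\langle X_S\rangle\ge c\,yh\,\theta_L^2\ge cs_\lambda$ by Eq.~(\ref{factor}). Since $Z-X_S$ is increasing and $F$ is decreasing, FKG gives
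\begin{equation}
-\mathrm{Cov}(Z,\mathbf 1_F)\ge-\mathrm{Cov}(X_S,\mathbf 1_F)=\langle X_S\rangle P(F)\ge cs_\lambda .
\end{equation}
If $\lambda<2n_1$, the same holds with $S$ a single site and $F$ the event that its bonds are closed. The cylinder has room for $cJ$ translates $F_i$ of $F$ that depend on disjoint sets of bonds. Their centered indicators are orthogonal, and Bessel's inequality yields
\begin{equation}
\mathrm{Var}\,Z\ge\sum_i\frac{\mathrm{Cov}(Z,\mathbf 1_{F_i})^2}{\mathrm{Var}\,\mathbf 1_{F_i}}\ge cJs_\lambda^2 .
\label{lower}
\end{equation}

Equations~(\ref{upper}) and (\ref{lower}) give $\mathrm{Var}\,Z\asymp L^2\lambda w_\lambda\theta_\lambda^4$, which is Eq.~(\ref{chi}). They also show that $Z/\langle Z\rangle-1$ has variance $\sigma^2\asymp1/J$ and fourth norm at most $C\sigma$. Expanding the moments in Binder's cumulant,
\begin{equation}
U_L=\tfrac23-\tfrac43\sigma^2+O(\sigma^3),
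\end{equation}
which proves Eq.~(\ref{binder}).

It remains to prove the Gaussian limit. Take $r=(\ln L)^C$ with $C$ large. By Eq.~(\ref{cells}), $Z=\sum_iX_i^{(r)}$ except with a probability smaller than any power of $1/L$, so the two sides have asymptotically the same standardization. We apply Theorem 2.7 of Ref.~\cite{chenshao}. It concerns $J$ centered variables with third norms at most $\tau$, whose dependency graph has maximal degree $D$ and whose sum has unit variance. The distribution function of the sum then differs from the Gaussian one by at most $75D^{10}J\tau^3$. Here $D\le Cr^2$, and $\tau\le C/\sqrt J$ by Eqs.~(\ref{cells}) and (\ref{lower}). The error is at most $Cr^{20}L^{-\varepsilon/2}$ and tends to zero. This completes the proof.

In summary, the elastic backbone is no heavier in order of magnitude than one shortest path below $p_d$, and it is dense above $p_d$. For bonds it is fractal at $p_d$, and its fluctuations obey hyperscaling with the correlation area $\xi w_\xi$ in place of $\xi^2$. The proofs of Eqs.~(\ref{dense}) and (\ref{dilute}) use no planarity. They apply to the hypercubic lattice in any dimension, with $t$ measured along the main diagonal and with one directed lattice for each orthant.

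Several questions remain. We have not proved that the directed exponents exist, nor the relation $\delta=\beta/\nu_\parallel$, which Eqs.~(\ref{fss}) and (\ref{hyper}) do not use. Equations~(\ref{mean})--(\ref{binder}) are established for bonds only, the case treated in Ref.~\cite{dtt}, and only for $p\ge p_d$. The untilted square lattice and the lattice with random diagonals of Ref.~\cite{sampaio} are not covered.

Our results also bear on simulations and on the stretching of damaged networks. Binder's cumulant has the same limit at $p_{eb}$ as in the dense phase, so its curves for different sizes have no nontrivial crossing value at the threshold. The reason is that a critical square sample consists of about $L/w_L$ nearly independent strips. The amount of material that first takes the load is therefore self-averaging even at the transition, with relative fluctuations of order $(w_L/L)^{1/2}$, or about $L^{-0.18}$.

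\end{document}
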